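\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent{\bfseries\itshape #1:}\enspace}
  {\medbreak\medskip}
\def\tr{\mathop{\rm tr}\nolimits}
\def\re{\mathop{\rm Re}\nolimits}
\def\Rm{\mathop{\rm Rm}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}

\begin{document}
\title{$L^2$-cohomology of complete hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two general theorems about $L^2$ harmonic forms on a complete hyperk\"ahler manifold $M^{4k}$ are due to Hitchin \cite[Theorems 3 and 4]{H}. The first says that a connected group of isometries fixes these forms if its Killing fields grow at most linearly. The second says that if one K\"ahler form is $d\beta$, with $\beta$ of linear growth, then every $L^2$ harmonic form has the following property:
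\begin{quote}
(P)\quad {\it it is primitive and of type $(k,k)$ for every complex structure.}
\end{quote}
In the applications $\beta$ comes from a Killing field which rotates the K\"ahler forms, and its growth is estimated from a description of $M$ as a quotient. Here we remove the growth hypothesis on Killing fields, and we also obtain (P) without assuming that any K\"ahler form is exact. Write $\rho$ for the distance from a fixed point.
\begin{itemize}
\item On {\it every} complete hyperk\"ahler manifold, Killing fields are $O(\rho\log\rho)$, and triholomorphic ones are $O(\rho)$. It follows that connected groups of isometries always act trivially on $L^2$-cohomology, and that the existence of a rotating Killing field is enough for (P) (Theorems \ref{growth} and \ref{sym}).
\item If $M$ is irreducible and non-compact, and has a quaternionic plurisubharmonic function comparable with $\log\rho$ at infinity, then every $L^2$ harmonic form satisfies (P). An exhaustion function of linear growth gives (P) for the forms $\eta$ with $\int\rho\,|\eta|^2<\infty$ (Theorem \ref{main}).
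\end{itemize}
The best possible statement would be that (P) holds on every complete, irreducible, non-compact hyperk\"ahler manifold. We have not been able to prove or disprove this.

The vanishing theorems of Gromov \cite{Grom}, Jost and Zuo \cite{JZ}, Cao and Xavier \cite{CX} and McNeal \cite{McN} all start from an exact K\"ahler form with a controlled primitive. Later work, such as \cite{HHM}, \cite{KR} and \cite{DR}, determines the $L^2$-cohomology completely for particular classes of metrics, from a detailed model of the geometry at infinity. No such model is needed below. The main step for the second result is that, when the metric is deformed by a potential, a primitive harmonic form moves on average towards smaller values of that potential.

\section{Killing fields}

Throughout, $(M,g)$ is a connected complete hyperk\"ahler manifold of real dimension $4k$, $\rho$ is the distance from $x_0\in M$, and $B_r=\{\rho<r\}$. We call $M$ irreducible if its holonomy group is $Sp(k)$. By completeness, $L^2$ harmonic forms are closed and coclosed, and they represent the reduced $L^2$-cohomology.

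Let $q$ run over $1,I,J,K$. The quaternionic Hessian of a function $f$ is the symmetric form
$$Hf(v,v)=\frac14\sum_q\nabla df(qv,qv).$$
It is invariant under the group $SU(2)$ of unit quaternions, and its trace is $\Delta f=\tr\nabla df$. Functions with $Hf\ge0$ are called quaternionic plurisubharmonic \cite{AV}.

Put $\kappa(v,w)=g(\Rm(v,w)w,v)$. On a K\"ahler manifold the Bianchi identity gives $\kappa(v,w)+\kappa(Iv,w)=g(\Rm(v,Iv)Iw,w)$. Since $\Rm(Jv,IJv)=-\Rm(v,Iv)$, we have
\begin{equation}
\sum_q\kappa(qv,w)=0.
\label{curv}
\end{equation}
Let $r$ be the distance from any point, and $\gamma:[0,1]\to M$ a minimizing geodesic from that point. The second variation formula for the field $tv(t)$, with $v$ parallel, bounds $\nabla d(r^2/2)(v,v)$ above by $|v|^2-\int_0^1t^2\kappa(v,\gamma')dt$. So, off the cut locus and where $r>0$, (\ref{curv}) gives
\begin{equation}
H(r^2/2)\le g,\qquad Hr\le g/r,\qquad 4Hr(\nabla r,\nabla r)\le 3/r.
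\label{comp}
\end{equation}
Comparison results of this kind appear in \cite{KLZ}. We use (\ref{comp}) in a maximum principle similar to that in Liu's three-circle theorem \cite{Liu}.

\begin{thm}\label{growth}
Every Killing field $X$ on a complete hyperk\"ahler manifold satisfies
$$|X|\le C(1+\rho)\log(2+\rho)$$
for some constant $C$. If $X$ is triholomorphic, then $|X|\le C(1+\rho)$.
\end{thm}
\begin{proof}
We may assume that $M$ is non-compact. Let $Av=\frac14\sum_q q^{-1}\nabla_{qv}X$ be the quaternion-linear part of $\nabla X$. The endomorphism $\nabla_w(\nabla X)=\Rm(w,X)$ commutes with $I,J,K$, so $\nabla X-A$ is parallel. Its operator norm is therefore a constant $b$, and $b=0$ if $X$ is triholomorphic.

For $f=|X|^2/2$ we have $\nabla df(v,v)=|\nabla_vX|^2-\kappa(v,X)$. By (\ref{curv}) and Cauchy--Schwarz,
\begin{equation}
Hf(v,v)=\frac14\sum_q|\nabla_{qv}X|^2\ge|Av|^2.
\label{kato}
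\end{equation}

Take $\varepsilon=1$ if $b>0$, and any $\varepsilon\in(0,1]$ if $b=0$. For $T>e$ define on $[e,T)$
$$h(r)=\left(\int_r^T\frac{ds}{s^3(\log s)^{2\varepsilon}}\right)^{-1/2}.$$
Then $h^2\ge2r^2(\log r)^{2\varepsilon}$ and $h'=h^3/(2r^3(\log r)^{2\varepsilon})\ge h/r\ge1$. Taking the logarithmic derivative of $h'$ shows that each positive multiple $m=\lambda h$ satisfies
\begin{equation}
(mm')'+\frac{3mm'}{r}=4(m')^2-\frac{2\varepsilon mm'}{r\log r}.
\label{ode}
\end{equation}
As $h\to\infty$ at $T$, the ratio $|X|/h(\rho)$ attains a maximum $\lambda$ on $\{e\le\rho<T\}$. We claim that
$$\lambda\le\lambda_0=\max\Big(4b,\ \max_{\rho=e}|X|\Big).$$

Suppose not. Then the maximum occurs at a point $x$ with $r=\rho(x)>e$. Let $\gamma$ be a unit speed minimizing geodesic from $x_0$ to $x$, and let $v=\gamma'(r)$. For small $\delta>0$ the function $\hat\rho=\delta+{\rm dist}(\gamma(\delta),\cdot)$ is smooth near $x$, and $\hat\rho\ge\rho$ with equality at $x$. Hence $f-m(\hat\rho)^2/2$ has a local maximum at $x$.

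The first derivative gives $mm'=g(\nabla_vX,X)\le(|Av|+b)m$, so $|Av|\ge m'-b>0$. For the second derivative we use (\ref{comp}), (\ref{kato}) and (\ref{ode}), and let $\delta\to0$. The result is
$$4(m')^2-8bm'\le4Hf(v,v)\le4(m')^2-\frac{2\varepsilon mm'}{r\log r}.$$
Thus $\varepsilon m\le4b\,r\log r$. This is impossible if $b=0$, and it gives $\lambda\le4b$ if $b>0$. The claim follows.

Taking $T=2r$ gives $h(r)\le2r(\log2r)^\varepsilon$. So $|X|\le2\lambda_0\rho(\log2\rho)^\varepsilon$ wherever $\rho\ge e$. When $b=0$ we can let $\varepsilon\to0$.
\end{proof}

Flat space shows that the linear bound is sharp. We do not know whether the logarithm is needed in the general case, but it does not affect the arguments of \cite{JZ} and \cite{H}.

\begin{thm}\label{sym}
Let $M$ be a complete hyperk\"ahler manifold.
\begin{itemize}
\item[{\rm(i)}] Every connected Lie group of isometries fixes every $L^2$ harmonic form.
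\item[{\rm(ii)}] If some Killing field satisfies ${\cal L}_X\omega_2=\omega_3$, then every $L^2$ harmonic form has property {\rm(P)}. In particular this holds if $M$ is irreducible and has a Killing field which is not triholomorphic.
\end{itemize}
\end{thm}
\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi_j=\chi(\log\log(e+\rho)-j)$. These Lipschitz functions have compact support and tend to $1$, and the support of $d\chi_j$ leaves every compact set. By Theorem \ref{growth}, $|X||d\chi_j|$ is bounded independently of $j$ for each Killing field $X$.

Let $\phi_t$ be the flow of $X$, and let $\eta,\eta'$ be real $L^2$ harmonic forms of the same degree. Then
$$\frac{d}{dt}\int\chi_j\,\phi_t^*\eta\wedge*\eta'=-\int d\chi_j\wedge\iota(X)\phi_t^*\eta\wedge*\eta',$$
and the right hand side tends to zero uniformly in $t$. So the harmonic form $\phi_t^*\eta-\eta$ is orthogonal to every $\eta'$. This proves (i).

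In (ii) we have $\omega_3=d\beta$ with $\beta=\iota(X)\omega_2$. The harmonic form $\omega_3\wedge\eta$ is the $L^2$ limit of $d(\chi_j\beta\wedge\eta)$, so it vanishes. Multiplication by $\omega_3$ is injective below the middle degree. Using also the Hodge star, we see that all $L^2$ harmonic forms have degree $2k$. They are therefore killed by the three operators $\omega_i\wedge$ and by their adjoints. As in \cite[Theorem 4]{H}, the commutators of these operators generate the action of $\mathfrak{su}(2)$, and (P) follows.

If $M$ is irreducible, the $\omega_i$ span the parallel $2$-forms. A Killing field which is not triholomorphic acts on this span as a non-zero infinitesimal rotation. It satisfies ${\cal L}_X\omega_2=\omega_3$ after a rescaling and a change of basis.
\end{proof}

\section{Deforming the metric}

We now assume neither symmetry nor exactness. We shall deform $g$ to $g+H\psi$. This metric is usually not K\"ahler, but it is hyperk\"ahler with torsion, and Verbitsky has shown that a version of the K\"ahler identities holds for such metrics \cite{V1}, \cite{V2}. We first put his result in the form we need.

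Fix the complex structure $I$, and let $W$ be one of the bundles $\Lambda^{0,p'}$ with the Levi-Civita connection. We regard sections of $\Lambda^{p,0}\otimes W$ as having degree $p$. The formula $\sigma\alpha=J\bar\alpha$ defines an antilinear algebra automorphism of $\Lambda^{*,0}$ with $\sigma^2=(-1)^p$. We extend it by conjugation of coefficients, so that it exchanges $W$ and $\bar W$. Products $\alpha\wedge\sigma\beta$ are contracted by the metric of $W$.

Let $d_1$ be the covariant $\partial$ operator, and put $d_2=\sigma d_1\sigma^{-1}$, so that $d_1\sigma=-\sigma d_2$. The curvature of $W$ has type $(1,1)$ for every complex structure, and hence \cite{V1}
$$d_1^2=d_2^2=d_1d_2+d_2d_1=0.$$
The $SU(2)$-invariant symmetric forms $h$ correspond linearly to the $\sigma$-invariant $(2,0)$-forms $\Omega_h$, in such a way that $\Omega_{Hf}=d_1d_2f$ (see \cite{AV}). We integrate $(2k,0)$-forms by identifying the parallel form $\Omega_g^k/k!$ with the Riemannian measure. Stokes' theorem then holds for $d_1$ and $d_2$.

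Let $h=g+H\psi$ be positive, and put $\Omega=\Omega_h$ and $L=\Omega\wedge$. At each point there is a basis $e_1,\sigma e_1,\dots,e_k,\sigma e_k$ of $\Lambda^{1,0}$ with $\Omega=\sum e_j\wedge\sigma e_j$. Declare it orthonormal, let $\Lambda$ be the adjoint of $L$, and set
$$(\alpha,\beta)=\int\langle\alpha,\beta\rangle\,\Omega^k/k!.$$
In the rest of this section, apart from references to (P), primitive means killed by $\Lambda$. The linear algebra is that of forms on $\C^k$, under $e_j\mapsto dz_j$, $\sigma e_j\mapsto i\,d\bar z_j$. Define $\star$ by $\alpha\wedge\star\beta=\langle\alpha,\beta\rangle\Omega^k/k!$. For $\beta$ primitive of degree $p=k-m$, Weil's formula reads
\begin{equation}
\star L^j\beta=(-1)^{p(p-1)/2}\frac{j!}{(m-j)!}\,L^{m-j}\sigma\beta.
\label{weil}
\end{equation}
Since $d_2$ commutes with $L$, we have $d_2\beta=\beta_0+L\beta_1$ with $\beta_0,\beta_1$ primitive. Both $d_1^*=-\star d_1\star$ and $[\Lambda,d_2]$ then take $L^j\beta$ to $-jL^{j-1}\beta_0+(m-j+1)L^j\beta_1$. This proves the first of the identities
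\begin{equation}
d_1^*=[\Lambda,d_2],\qquad d_2^*=-[\Lambda,d_1],
\label{kahler}
\end{equation}
and conjugation by $\sigma$ gives the second. The usual consequences follow. The operators $d_1,d_1^*$ anticommute with $d_2,d_2^*$. The Laplacian $\Box=d_ad_a^*+d_a^*d_a$ is the same for $a=1,2$, and it commutes with $L$ and $\Lambda$. For $h=g$ it is a constant multiple of the Hodge Laplacian.

Suppose that $h=g$ outside a compact set. Then $d_a+d_a^*$ and its powers are essentially self-adjoint \cite{Ch}, so an $L^2$ solution of $\Box\alpha=0$ is killed by all of $d_a,d_a^*$. Let $E_a$ be the $L^2$ closure of $d_aC_c^\infty$, which does not depend on $h$, and let $\Pi_a$ be the orthogonal projection onto it. This projection is the strong limit of $d_ad_a^*(\Box+\epsilon)^{-1}$ as $\epsilon\to0$. The commutation rules above hold on the common domain of the powers of $\Box$, so $\Pi_1$, $\Pi_2$ and $\Box$ commute with each other.

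\begin{prp}\label{well}
Let $\eta$ be an $L^2$ harmonic form on $M$ which does not satisfy {\rm(P)}. Then there is a constant $C$ with the following property. Suppose that $\ell>0$, that $\psi\ge0$ is smooth and constant outside a compact set, and that
$$H\psi\ge-g/2\ \mbox{ on }M,\qquad H\psi\ge2k\,g\ \mbox{ on }\{\psi<\ell\}.$$
Then $\ell\le C\int_M\psi\,|\eta|^2$.
\end{prp}
\begin{proof}
If $\eta$ has type $(k,k)$ for every complex structure, then its contraction with some $\omega_i$ is non-zero, and we replace $\eta$ by that contraction. So we may assume that $\eta$ is not of type $(k,k)$ for some complex structure, which we call $I$. After conjugating if necessary, $\eta$ has a non-zero component whose holomorphic degree is not $k$. The Lefschetz decomposition of this component with respect to $\Omega_g$ contains a non-zero primitive term $\xi$ of degree $p<k$. All these operations are parallel and commute with the Laplacian, so $\xi$ is harmonic and $|\xi|\le C|\eta|$. Normalize $\|\xi\|=1$. We shall prove that
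\begin{equation}
\ell\le4k\int_M\psi\,|\xi|^2.
\label{goal}
\end{equation}

Put $m=k-p\ge1$ and $c=(-1)^{p(p-1)/2}/m!$. For $0\le s\le1$ let $\Omega_s=\Omega_g+s\,d_1d_2\psi$, and let $\xi_s$ be the component of $\xi$ orthogonal to $E_1$ in the inner product defined by $\Omega_s$. These inner products are uniformly equivalent and vary smoothly, so $s\mapsto\xi_s$ is a smooth curve in $L^2$. Each $\xi_s$ is killed by $d_1$ and $d_1^*$. It is therefore harmonic for $\Omega_s$, and $d_2\xi_s=0$.

The form $\Omega_s^{m+1}\wedge\xi_s$ is harmonic, and is congruent modulo $E_1$ to $\Omega_0^{m+1}\wedge\xi=0$. Hence it vanishes, which means that $\xi_s$ is primitive. We also have
\begin{equation}
c\int\Omega_0^j\wedge\Omega_s^{m-j}\wedge\xi_s\wedge\sigma\xi_s=1\qquad(0\le j\le m).
\label{mass}
\end{equation}
Indeed $\xi_s$ and $\sigma\xi_s$ are $d_1$-closed, so Stokes' theorem lets us replace $\Omega_s$ by $\Omega_0$. The pairing is Hermitian and $\xi_s-\xi\in E_1$, so we can then replace each $\xi_s$ in turn by $\xi$. By (\ref{weil}) and (\ref{mass}),
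$$\mu_s=c\,\Omega_s^m\wedge\xi_s\wedge\sigma\xi_s$$
is a probability measure, and $\mu_0$ has density $|\xi|^2$.
\vskip .25cm
We claim that $F(s)=\int\psi\,d\mu_s$ is non-increasing. This is an analogue for harmonic forms of the concavity of the Aubin--Yau energy. To prove it we may subtract a constant from $\psi$, so that it has compact support. Fix $s$, and use the operators and inner product of $\Omega_s$. Put
$$w=\psi\xi_s,\qquad \gamma=d_1d_2w=d_1d_2\psi\wedge\xi_s,\qquad \dot\xi=d\xi_s/ds.$$
Since $w$ is primitive, (\ref{weil}) with $j=1$ and $j=0$ gives
\begin{equation}
F'(s)=(\Lambda\gamma,w)+2\re(\dot\xi,w).
\label{Fprime}
\end{equation}

To find $\dot\xi$, note that $L^{m+1}\gamma=0$, so that $\gamma=\gamma_0+L\gamma_1+L^2\gamma_2$ with each $\gamma_i$ primitive. Differentiating $\Omega_s^{m+1}\wedge\xi_s=0$ gives
$$0=L^{m+1}\dot\xi+(m+1)L^m\gamma=L^{m+1}\big(\dot\xi+(m+1)L\gamma_2\big).$$
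The last bracket is therefore primitive, and
$$\Lambda\dot\xi=-(m+1)(m+2)\gamma_2=-\tfrac12\Lambda^2\gamma.$$
Now $d_1^*$ commutes with $\Lambda$, so (\ref{kahler}) gives $[\Lambda^2,d_2]=2d_1^*\Lambda$. Both $\dot\xi$ and $\gamma$ are $d_2$-closed, and hence, as distributions,
$$d_1^*\dot\xi=-d_2\Lambda\dot\xi=\tfrac12d_2\Lambda^2\gamma=-d_1^*\Lambda\gamma.$$
As $\dot\xi\in E_1$, this says that $\dot\xi=-\Pi_1\Lambda\gamma$. On the other hand, (\ref{kahler}) and $\Lambda w=0$ give
$$\Lambda\gamma=d_1d_1^*w-d_2^*d_2w=(\Pi_1+\Pi_2-1)\Box w.$$
Substituting in (\ref{Fprime}), we obtain
$$F'(s)=\re\big((1-2\Pi_1)(\Pi_1+\Pi_2-1)\Box w,w\big)=-(\Pi\,\Box w,w),$$
where $\Pi=\Pi_1\Pi_2+(1-\Pi_1)(1-\Pi_2)$. This is an orthogonal projection commuting with $\Box$, so $F'(s)\le0$ as claimed.
\vskip .25cm
Now return to the original $\psi$ and take $s=1$. At each point we can write
$$\Omega_1=\sum e_j\wedge\sigma e_j,\qquad\Omega_0=\sum y_j\,e_j\wedge\sigma e_j.$$
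By hypothesis $0<y_j\le2$ everywhere, and $y_j\le1/(2k)$ on $\{\psi<\ell\}$. The commutator of $\Lambda$ with multiplication by $e_j\wedge\sigma e_j$ is self-adjoint with eigenvalues $0,\pm1$. So (\ref{weil}) gives
$$c\,\Omega_0\wedge\Omega_1^{m-1}\wedge\xi_1\wedge\sigma\xi_1=\frac1m\langle\Lambda(\Omega_0\wedge\xi_1),\xi_1\rangle\frac{\Omega_1^k}{k!}\le\Big(\sum y_j\Big)\mu_1.$$
Integrating and using (\ref{mass}), we find $1\le\frac12+2k\,\mu_1\{\psi\ge\ell\}$. Therefore $\ell/(4k)\le F(1)\le F(0)$, which is (\ref{goal}).
\end{proof}

\section{Exhaustion functions}

To apply Proposition \ref{well} we need cut-off functions, and functions whose quaternionic Hessian has a definite lower bound. Both come from the heat equation. The second construction adapts the treatment of Busemann functions on K\"ahler manifolds by Ni and Tam \cite{NT}.

\begin{prp}\label{heat}
Let $M$ be non-compact and irreducible. There is a constant $C$ such that for each $\tau\ge1$ there are smooth functions $\rho_\tau$ and $v_\tau$ with
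\begin{itemize}
\item[{\rm(i)}] $|\rho_\tau-\rho|\le C\tau$, \ $|d\rho_\tau|\le1$ \ and \ $|H\rho_\tau|\le C/\tau$;
\item[{\rm(ii)}] $0\le v_\tau\le\rho+C\tau$ and $Hv_\tau\ge0$ on $M$, and $Hv_\tau\ge C^{-1}\tau^{-4k}g$ on $B_\tau$.
\end{itemize}
\end{prp}
\begin{proof}
Let $P_t=e^{-t\nabla^*\nabla}$, acting on tensors. It is an average of parallel transports along Brownian paths. So $|P_tS|\le P_t|S|$, and $P_t$ preserves positivity and $SU(2)$-invariance of symmetric forms and commutes with the trace. Since $M$ is Ricci-flat, a $1$-Lipschitz function $f$ satisfies $dP_tf=P_t\,df$. The Gaussian bounds on the heat kernel and its time derivative \cite{LY}, \cite{Dav} give
\begin{equation}
|P_tf-f|\le C\sqrt t,\qquad|\Delta P_tf|\le C/\sqrt t.
\label{gauss}
\end{equation}

For a $1$-form $\alpha$, let $D\alpha$ be the $SU(2)$-average of the symmetric part of $\nabla\alpha$, so that $Hf=D\,df$. On a Ricci-flat manifold $\nabla^*\nabla(\nabla\alpha)-\nabla(\nabla^*\nabla\alpha)$ is a constant multiple of $\Rm_{aibj}\nabla^i\alpha^j$. The averaged symmetric part of this vanishes by (\ref{curv}). Thus $D$ commutes with $\nabla^*\nabla$. By uniqueness of $L^2$ solutions of the heat equation, $D^*P_tS=P_tD^*S$ for each compactly supported invariant symmetric form $S$.

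Suppose that $f$ is Lipschitz and that $Hf\ge\varphi g$ as distributions, with $\varphi$ smooth and bounded. Take $S\ge0$ as above, and smooth cut-off functions $\chi_j$ increasing to $1$ with $\sup|d\chi_j|\to0$. Both $P_tS$ and $D^*P_tS$ are integrable, so
$$\int\langle HP_tf,S\rangle=\lim_j\int\langle df,D^*(\chi_jP_tS)\rangle\ge\int\varphi\tr P_tS=\int(P_t\varphi)\tr S.$$
In other words,
\begin{equation}
Hf\ge\varphi g\quad\Longrightarrow\quad HP_tf\ge(P_t\varphi)g.
\label{pres}
\end{equation}

For (i), take $f=\sqrt{\rho^2+\tau^2}$. By (\ref{comp}), $Hf\le g/\tau$ almost everywhere. As $f$ is locally semiconcave, this also holds as distributions. Put $\rho_\tau=P_{\tau^2}f$. Then $H\rho_\tau\le g/\tau$ by (\ref{pres}) applied to $-f$, and $\tr H\rho_\tau\ge-C/\tau$ by (\ref{gauss}). This bounds $H\rho_\tau$, and the other two estimates are immediate.

For (ii), let $\gamma$ be a ray from $x_0$ and let $r_j$ be the distance from $\gamma(j)$. Away from $\gamma(j)$ the function $\log(1+e^{j-r_j})$ is locally semiconvex, and its quaternionic Hessian is at least $-g/r_j$. The limit $f$ as $j\to\infty$ is positive, unbounded and $1$-Lipschitz, with $Hf\ge0$. Hence $HP_tf\ge0$.

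We claim that $HP_1f>0$. Evaluate $HP_tf$ on the first vector of an orthonormal frame. This gives a non-negative solution of the horizontal heat equation on the frame bundle. By Bony's maximum principle \cite{Bony}, its zero set at $t=1$ is invariant under the flows of the standard horizontal vector fields, and so under parallel transport. Since $Sp(k)$ is transitive on unit vectors, one zero would force $HP_1f=0$ everywhere. Then $P_1f$ would be a positive, unbounded harmonic function, contrary to Yau's Liouville theorem \cite{Yau}.

So $HP_1f\ge\varphi g$ for some smooth $\varphi\ge0$, not identically zero and supported in $B_1$. Put $v_\tau=P_{\tau^2+1}f$. The heat kernel is at least $(4\pi t)^{-2k}\exp(-{\rm dist}^2/4t)$ by \cite{CY}, so (\ref{gauss}) and (\ref{pres}) give (ii).
\end{proof}

\begin{thm}\label{main}
Let $M$ be a complete, non-compact, irreducible hyperk\"ahler manifold. Let $u$ be a smooth function which tends to $+\infty$ at infinity and satisfies $Hu\ge0$ outside a compact set.
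\begin{itemize}
\item[{\rm(i)}] If $c\log\rho\le u\le c'\log\rho$ outside a compact set, with $c>0$, then every $L^2$ harmonic form has property {\rm(P)}.
\item[{\rm(ii)}] If $u\le U(\rho)$, where $U:[0,\infty)\to[1,\infty)$ is increasing and concave, then every harmonic form $\eta$ with $\int U(\rho)|\eta|^2<\infty$ has property {\rm(P)}.
\end{itemize}
\end{thm}
\begin{proof}
Compose $u$ with a smooth convex function which vanishes up to a large value and eventually has slope $1$. This preserves the hypotheses, and allows us to assume that $u\ge0$ and $Hu\ge0$ everywhere. In case (i) let $U(\rho)$ be a large multiple of $\log(e+\rho)$, so that $u\le U(\rho)$ in both cases.

Let $\eta$ be an $L^2$ harmonic form which fails (P). We shall show that, for all large $R$,
\begin{equation}
\inf_{\rho\ge r}u\le C\int_MU(\min(\rho,R))\,|\eta|^2,\qquad r=R^{1/(8k)}.
\label{key}
\end{equation}
Here and below, constants are independent of $R$. This gives a contradiction in both cases. In (i) the left hand side is at least $(c/8k)\log R$, while the right hand side is $o(\log R)$ by dominated convergence. In (ii) the left hand side tends to infinity and the right hand side is bounded.

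Consider
$$\phi=\frac{R^2}{U(R)}\,u+R^{3/4}v_r.$$
Then $H\phi\ge0$ everywhere, and $H\phi\ge C^{-1}R^{1/4}g$ on $B_r$. Concavity gives $U(R)\le RU(1)$, and also $\rho/R\le U(\rho)/U(R)$ on $B_R$. Since $R^{3/4}v_r\le R\rho+CR$, it follows that
\begin{equation}
0\le\phi\le CR^2\,U(\rho)/U(R)\quad\mbox{on }B_R.
\label{phi}
\end{equation}

Next choose $\tau$ to be a small fixed multiple of $R$, so that $|\rho_\tau-\rho|\le R/8$. Let $\theta:\R\to[-1,1]$ be smooth, equal to $-1$ on $(-\infty,3/8]$ and to $1$ on $[5/8,\infty)$. Put
$$V=bR^2\theta(\rho_\tau/R).$$
By Proposition \ref{heat}(i) we can fix $b>0$ so small that $HV\ge-g/2$. Note that $V=-bR^2$ on $B_{R/4}$ and $V=bR^2$ outside $B_{3R/4}$. By (\ref{phi}) we can then fix $a>0$ such that $a\phi\le bR^2/2$ on $B_R$.

Let $\nu$ be a smooth convex function with $\nu(t)=|t|$ for $|t|\ge1$. On $B_R$ define the smoothed maximum
$$\psi=\tfrac12\big(a\phi+V+\nu(a\phi-V)\big).$$
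It satisfies $\psi\ge a\phi$ and $H\psi\ge-g/2$. For large $R$ it equals $a\phi$ on $B_{R/4}$, and it equals $bR^2$ outside $B_{3R/4}$. We extend it to $M$ by this constant. From (\ref{phi}) and $U(R/4)\ge U(R)/4$ we get
$$\psi\le CR^2\,U(\min(\rho,R))/U(R).$$
Finally put
$$\ell=\frac{aR^2}{U(R)}\,\inf_{\rho\ge r}u.$$
Then $0<\ell\le bR^2/2$, and $\{\psi<\ell\}\subset B_r\subset B_{R/4}$. On this set $H\psi=aH\phi\ge2k\,g$ once $R$ is large. Proposition \ref{well} now gives (\ref{key}).
\end{proof}

Irreducibility cannot be dropped. The product of a K3 surface with Eguchi--Hanson space has a function $u$ as in (i), and it carries an $L^2$ harmonic $2$-form although its dimension is eight.

\section{Examples}

\subsection{Moduli spaces}

Theorem \ref{sym} applies to any hyperk\"ahler moduli space which is known to be complete and on which a circle rotates the K\"ahler forms. For Higgs bundles and monopoles it replaces the growth estimates of \cite[\S4]{H}, and it needs no ambient flat space or Nahm transform.

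It also shows that a complete hyperk\"ahler manifold has no non-zero $L^2$ harmonic forms if the identity component of its isometry group is non-compact. That group acts properly, so each ball has infinitely many disjoint translates, and an invariant form has the same norm on all of them.

\subsection{Proper holomorphic maps}

Let $M$ be irreducible and non-compact. Suppose that $F:M\to\C^N$ is holomorphic for $I$, and that for some $\epsilon>0$
$$\rho^\epsilon\le|F|\le\rho^{1/\epsilon}$$
outside a compact set. For any function $u$, the value $Hu(v,v)$ is a positive multiple of the sum of its Levi form at $v$ and at $Jv$. So $u=\log(1+|F|^2)$ satisfies Theorem \ref{main}(i), and (P) holds.

This covers affine varieties, their resolutions, and integrable systems proper over an affine base, whenever the distance is polynomially comparable with the affine coordinates. There is no condition on the K\"ahler classes, the curvature or the volume growth.

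\subsection{Moment maps}

Again let $M$ be irreducible and non-compact. Suppose that a Lie group acts triholomorphically by isometries, with a hyperk\"ahler moment map $\mu$ such that $|\mu|\ge\rho^\epsilon$ outside a compact set. Theorem \ref{growth} supplies the upper bound $|\mu|\le C(1+\rho)^2$. For $i\ne j$ the map $\mu_i+\sqrt{-1}\,\mu_j$ is holomorphic for one of the complex structures. Hence
$$u=\sum_{i<j}\log(1+|\mu_i|^2+|\mu_j|^2)$$
satisfies Theorem \ref{main}(i), and again (P) holds.

This hypothesis does not imply that a K\"ahler form is exact. For example, a multi-Eguchi--Hanson space with four non-coplanar centres has $|\mu|$ comparable with $\rho^2$, and its three K\"ahler classes are linearly independent.

\begin{thebibliography}{99}
\bibitem{AV} S. Alesker and M. Verbitsky, Plurisubharmonic functions on hypercomplex manifolds and HKT-geometry, {\it J. Geom. Anal.} {\bf 16} (2006), 375--399.
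\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, {\it Ann. Inst. Fourier} {\bf 19} (1969), 277--304.
\bibitem{CX} J. Cao and F. Xavier, K\"ahler parabolicity and the Euler number of compact manifolds of non-positive sectional curvature, {\it Math. Ann.} {\bf 319} (2001), 483--491.
\bibitem{CY} J. Cheeger and S.-T. Yau, A lower bound for the heat kernel, {\it Comm. Pure Appl. Math.} {\bf 34} (1981), 465--480.
\bibitem{Ch} P. R. Chernoff, Essential self-adjointness of powers of generators of hyperbolic equations, {\it J. Funct. Anal.} {\bf 12} (1973), 401--414.
\bibitem{Dav} E. B. Davies, Pointwise bounds on the space and time derivatives of heat kernels, {\it J. Operator Theory} {\bf 21} (1989), 367--378.
\bibitem{DR} P. Dimakis and F. Rochon, Asymptotic geometry at infinity of quiver varieties, arXiv:2410.15424.
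\bibitem{Grom} M. Gromov, K\"ahler hyperbolicity and $L_2$-Hodge theory, {\it J. Differential Geom.} {\bf 33} (1991), 263--292.
\bibitem{HHM} T. Hausel, E. Hunsicker and R. Mazzeo, Hodge cohomology of gravitational instantons, {\it Duke Math. J.} {\bf 122} (2004), 485--548.
\bibitem{H} N. Hitchin, $L^2$-cohomology of hyperk\"ahler quotients, {\it Comm. Math. Phys.} {\bf 211} (2000), 153--165; arXiv:math/9909002.
\bibitem{JZ} J. Jost and K. Zuo, Vanishing theorems for $L^2$-cohomology on infinite coverings of compact K\"ahler manifolds and applications in algebraic geometry, {\it Comm. Anal. Geom.} {\bf 8} (2000), 1--30.
\bibitem{KLZ} S. Kong, P. Li and D. Zhou, Spectrum of the Laplacian on quaternionic K\"ahler manifolds, {\it J. Differential Geom.} {\bf 78} (2008), 295--332.
\bibitem{KR} C. Kottke and F. Rochon, $L^2$-cohomology of quasi-fibered boundary metrics, arXiv:2103.16655.
\bibitem{LY} P. Li and S.-T. Yau, On the parabolic kernel of the Schr\"odinger operator, {\it Acta Math.} {\bf 156} (1986), 153--201.
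\bibitem{Liu} G. Liu, Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds, {\it Duke Math. J.} {\bf 165} (2016), 2899--2919.
\bibitem{McN} J. D. McNeal, $L^2$ harmonic forms on some complete K\"ahler manifolds, {\it Math. Ann.} {\bf 323} (2002), 319--349.
\bibitem{NT} L. Ni and L.-F. Tam, Plurisubharmonic functions and the structure of complete K\"ahler manifolds with nonnegative curvature, {\it J. Differential Geom.} {\bf 64} (2003), 457--524.
\bibitem{V1} M. Verbitsky, Hyperholomorphic bundles over a hyperk\"ahler manifold, {\it J. Algebraic Geom.} {\bf 5} (1996), 633--669.
\bibitem{V2} M. Verbitsky, Hyperk\"ahler manifolds with torsion, supersymmetry and Hodge theory, {\it Asian J. Math.} {\bf 6} (2002), 679--712.
\bibitem{Yau} S.-T. Yau, Harmonic functions on complete Riemannian manifolds, {\it Comm. Pure Appl. Math.} {\bf 28} (1975), 201--228.
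\end{thebibliography}
\end{document}
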